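\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\e}{\mathbf e}
\newcommand{\Nc}{\textnormal{\textsc{Ncond}}}

\title{A Short Proof of the Instability of Matching Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a matching queue, items arrive at the nodes of a graph and leave in pairs along its edges, as directed by a matching policy. Stability requires the arrival rates to satisfy a condition known as \Nc. Moyal and Perry proved that, outside an exceptional class of graphs with long odd cycles, \Nc\ guarantees stability under every policy only on complete multipartite graphs. They conjectured that the exception is unnecessary. We give a short, elementary proof of their theorem which also proves the conjecture. Specifically, on every connected graph that is neither bipartite nor complete multipartite, we write down a priority policy, rates satisfying \Nc, and a linear function of the queues whose drift is at least $1$ in every state. The same computation applies to the uniform policy.
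\end{abstract}

\section{Introduction}

We study a system fed by Poisson streams of items, one stream for each node of a graph. An arriving item leaves at once with a waiting item of a neighboring class if there is one, and waits otherwise. When several classes are available, a \emph{matching policy} selects one of them. The question is for which graphs this selection can affect stability.

\paragraph{Matching models in the literature.}
Bu\v{s}i\'c, Gupta and Mairesse \cite{BGM} showed that priorities can destabilize a bipartite model in which items arrive in pairs. The model with single arrivals on a general graph is due to Mairesse and Moyal \cite{MM}. They identified the necessary condition \Nc, and proved it sufficient for the policy ``match the longest'', and for every policy on a complete multipartite, or \emph{separable}, graph. They also showed that it is not sufficient for a certain priority policy on the \emph{pendant graph}, a triangle with one leaf attached.

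Moyal and Perry \cite[Theorem 3]{MP} extended this counterexample to all connected graphs that are neither bipartite nor separable, except for a class $\mathcal G_7$. This class consists of the graphs that have an induced odd cycle of length at least $7$, but no induced $5$-cycle or pendant graph. Their Conjecture 1 asserts that the result holds in $\mathcal G_7$ too. Later work, such as \cite{MBM}, quotes the theorem with its exception, and we know of no other proof of the theorem and no earlier proof of the conjecture.

\paragraph{Instability via a linear function.}
The proof in \cite{MP} establishes a fluid limit by stochastic averaging. It evaluates this limit on the pendant graph and on the $5$-cycle by computing the stationary law of a fast process, and then transfers instability to larger graphs by a coupling. Longer cycles are left out because their fast process is not reversible.

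We replace all three steps by one inequality, which is checked by distinguishing whether a single queue is empty or not. The inequality holds on the whole graph and says that a linear function of the queues has positive drift. Such drift criteria are classical \cite{FMM}, and linear functions already serve to prove necessary conditions for stability in \cite[Proposition 2]{MM} and \cite{NB}. Our priorities extend those used in \cite{MM,MP}, and we follow \cite{MP} in making arrivals rare outside a small subgraph. What is new is the choice of the function and the rates, together with a configuration of at most six nodes that covers the pendant graph and all odd cycles of length at least $5$ at once.

\paragraph{Organization of the paper.}
Section \ref{sec:model} sets up the model and Section \ref{sec:main} states the result. The drift inequality is in Section \ref{sec:drift}, and the proof is completed in Section \ref{sec:proof}. Section \ref{sec:uniform} treats the uniform policy, and Section \ref{sec:summary} concludes.

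\section{The Model}\label{sec:model}

\subsection{Basic terms and notation}

Throughout, $G=(\V,\E)$ is a finite, simple, connected graph with at least two nodes. We write $i\sim j$ when $i$ and $j$ are neighbors, and $\E(A)$ for the set of nodes having a neighbor in $A$. An \emph{independent set} is a nonempty set of pairwise non-adjacent nodes. The unit vectors of $\mathbb R^{\V}$ are denoted by $\e_i$, and $\|\cdot\|$ is the $1$-norm. The vector of degrees is
\[
d=\sum_{\{i,j\}\in\E}(\e_i+\e_j).
\]

\subsection{Matching queues}

The classes $i\in\V$ arrive according to independent Poisson processes with rates $\lambda_i>0$. Put $\bar\lambda_A=\sum_{i\in A}\lambda_i$ and $\bar\lambda=\bar\lambda_{\V}$. A policy is \emph{admissible} if it matches an arriving item whenever it can, and its choice, possibly random, depends only on the class of that item and the current queue lengths. Under a \emph{priority} policy, each node has a fixed ranking of its neighbors and takes the best one available.

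Under an admissible policy, the vector $Q(t)$ of queue lengths is a Markov chain on
\[
\mathbb G=\{z\in\mathbb Z_+^{\V}: z_iz_j=0\text{ whenever }i\sim j\}.
\]
It is irreducible, because every state can be built up from $0$, and in every nonzero state some arrival lowers $\|z\|$. The system is \emph{stable} if $Q$ is positive recurrent.

Let $U(n)$ be the state after $n$ arrivals, and let $N(t)$ count the arrivals up to time $t$, so that $Q(t)=U(N(t))$. The chain $U$ is the discrete-time model of \cite{MM} with class distribution $\lambda/\bar\lambda$. Since $Q$ jumps at the constant rate $\bar\lambda$, the chains $Q$ and $U$ are positive recurrent together and transient together.

\subsection{The necessary condition \Nc}

Define
\[
\Nc(G)=\bigl\{\lambda\in(0,\infty)^{\V}:\ \bar\lambda_{\I}<\bar\lambda_{\E(\I)}\text{ for every independent set }\I\bigr\}.
\]
No admissible policy is stable for $\lambda\notin\Nc(G)$ \cite[Proposition 2]{MM}. If $G$ is bipartite then $\Nc(G)=\emptyset$, since each side is the neighborhood of the other. For the remaining graphs we use the easy half of a known description of $\Nc(G)$ by edge weights \cite{BMM,CMVB}.

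\begin{lemma}\label{lem:ncond}
If $G$ is non-bipartite and $\lambda=\sum_{\{i,j\}\in\E}w_{ij}(\e_i+\e_j)$ with all $w_{ij}>0$, then $\lambda\in\Nc(G)$.
\end{lemma}

\begin{proof}
Let $\I$ be independent and let $\J=\E(\I)$, which is disjoint from $\I$. An edge with one end in $\I$ has its other end in $\J$, so every edge contributes at least as much to $\bar\lambda_{\J}$ as to $\bar\lambda_{\I}$. If $\bar\lambda_{\J}=\bar\lambda_{\I}$, then every edge meeting $\I\cup\J$ joins $\I$ to $\J$. By connectedness $\V=\I\cup\J$, so $G$ is bipartite, a contradiction.
\end{proof}

\section{The Main Result}\label{sec:main}

\subsection{Separable and matching-stable graphs}

We keep the terminology of \cite{MM,MP}.

\begin{definition}
The graph $G$ is \emph{separable of order $q\ge2$} if $\V$ can be partitioned into $q$ nonempty parts so that two nodes are neighbors exactly when they lie in different parts. Such a graph is bipartite if and only if $q=2$.
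\end{definition}

\begin{definition}
An admissible policy is \emph{maximal} if it is stable for every $\lambda\in\Nc(G)$. The graph $G$ is \emph{matching-stable} if $\Nc(G)\neq\emptyset$ and every admissible policy is maximal.
\end{definition}

\subsection{Statement}

\begin{theorem}\label{thm:main}
A connected graph is matching-stable if and only if it is separable of order at least $3$. Moreover, if $G$ is neither bipartite nor separable, then there are a priority policy and a vector $\lambda\in\Nc(G)$ such that, from every initial state,
\[
\liminf_{t\to\infty}\|Q(t)\|/t>0\quad\text{almost surely.}
\]
\end{theorem}

For graphs outside $\mathcal G_7$ this gives Theorem 3 of \cite{MP}, and the unrestricted statement proves Conjecture 1 there. In view of the relation between $Q$ and $U$, it holds for the discrete-time model as well.

\subsection{Strategy of the proof}

The proof revolves around the following configuration.

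\begin{definition}
A \emph{trap} is a walk $v\sim u\sim a\sim b\sim u'\sim v'$, in which nodes may repeat, such that neither $v$ nor $v'$ has a neighbor in $\{v,a,b,v'\}$.
\end{definition}

The idea is to place almost all the traffic on the three edges $vu$, $ab$ and $u'v'$, and to let $u$ prefer $a$ and $u'$ prefer $b$. Each match of $u$ with $a$ then deprives a class-$v$ item and a class-$b$ item of their partners. There are two steps.
\begin{enumerate}
\item A graph with a trap carries an unstable matching queue satisfying \Nc\ (Proposition \ref{prop:drift}).
\item A graph that is neither bipartite nor separable has a trap (Lemma \ref{lem:trap}).
\end{enumerate}

\section{A Linear Function with Positive Drift}\label{sec:drift}

Let $G$ be a non-bipartite graph with a trap $(v,u,a,b,u',v')$. Take the rates
\begin{equation}\label{eq:rates}
\lambda=(\e_v+\e_u)+(\e_a+\e_b)+(\e_{u'}+\e_{v'})+\frac{d}{3\|d\|}.
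\end{equation}
They belong to $\Nc(G)$ by Lemma \ref{lem:ncond}. Take any priority policy under which
\begin{equation}\label{eq:policy}
u\text{ chooses }a\text{ whenever }z_a>0,\qquad
u'\text{ chooses }b\text{ whenever }z_b>0,
\end{equation}
where $z$ is the current state. Such a policy exists. If $u\ne u'$, let $u$ rank $a$ first and $u'$ rank $b$ first. If $u=u'$, let this node put $a$ and $b$ in its first two places, which is enough because $z_az_b=0$.

\begin{proposition}\label{prop:drift}
Under \eqref{eq:rates} and \eqref{eq:policy}, $\liminf_{t\to\infty}\|Q(t)\|/t\ge1/3$ almost surely, from every initial state. In particular, $Q$ is transient.
\end{proposition}

\begin{proof}
The sets $\{v,v'\}$ and $\{a,b\}$ are disjoint, since $a$ and $b$ each have a neighbor in $\{a,b\}$ while $v$ and $v'$ do not. Define
\begin{equation}\label{eq:H}
H(z)=\sum_{i\in\V}h_iz_i,\qquad
h_i=\begin{cases}
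\phantom{-}3,& i\in\{v,v'\},\\
\phantom{-}1,& i\in\{a,b\},\\
-3,&\text{otherwise.}
\end{cases}
\end{equation}
Fix a state $z$, and let $\Delta_i$ be the change in $H$ caused by a class-$i$ arrival. It equals $h_i$ if the item is stored, and $-h_j$ if it is matched with class $j$. In particular $|\Delta_i|\le3$.

All neighbors of $v$ have weight $-3$, so $\Delta_v=3$ whether the item is stored or matched. All neighbors of $b$ other than $a$ have weight $-3$, so $\Delta_b\ge1$ unless the item is matched with $a$, in which case $\Delta_b=-1$. There are two cases:
\begin{itemize}
\item if $z_a=0$, then $\Delta_b\ge1$ and $\Delta_u\ge-3$;
\item if $z_a>0$, then $\Delta_b\ge-1$, and $\Delta_u=-1$ by \eqref{eq:policy}.
\end{itemize}
In both cases,
\begin{equation}\label{eq:key}
\Delta_v+\Delta_u+\Delta_b\ge1 .
\end{equation}
Reversing the walk gives $\Delta_{v'}+\Delta_{u'}+\Delta_a\ge1$. Hence, by \eqref{eq:rates}, in every state
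\begin{equation}\label{eq:drift}
\sum_{i\in\V}\lambda_i\Delta_i
=(\Delta_v+\Delta_u+\Delta_b)+(\Delta_{v'}+\Delta_{u'}+\Delta_a)
+\sum_{i\in\V}\frac{d_i\Delta_i}{3\|d\|}\ \ge\ 1+1-1=1 .
\end{equation}

The increments $\xi_n=H(U(n))-H(U(n-1))$ are bounded, and by \eqref{eq:drift} their conditional means $m_n=E[\xi_n\mid U(0),\dots,U(n-1)]$ are at least $1/\bar\lambda$. The strong law of large numbers for bounded martingale differences gives $n^{-1}\sum_{k\le n}(\xi_k-m_k)\to0$ almost surely. Thus $\liminf_n H(U(n))/n\ge1/\bar\lambda$. The result follows because $N(t)/t\to\bar\lambda$ almost surely and $H(z)\le3\|z\|$.
\end{proof}

\begin{example}
The smallest graph in $\mathcal G_7$ is the $7$-cycle. Label its nodes $0,\dots,6$ in cyclic order, so that $(0,1,\dots,5)$ is a trap. Up to a change of time unit, \eqref{eq:rates} reads $\lambda=(22,22,22,22,22,22,1)$. If node $1$ prefers $2$ to $0$ and node $4$ prefers $3$ to $5$, then
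\[
3Q_0-3Q_1+Q_2+Q_3-3Q_4+3Q_5-3Q_6
\]
grows linearly, whatever the other priorities are.
\end{example}

\section{Proof of the Main Result}\label{sec:proof}

\subsection{Existence of a trap}

The next lemma takes the place of Lemma 3(i) in \cite{MP}. Steps (a)--(c) of its proof reprove Olariu's theorem \cite{Ola} that a connected graph with a triangle and no induced pendant graph is complete multipartite.

\begin{lemma}\label{lem:trap}
If $G$ is neither bipartite nor separable, then it has a trap.
\end{lemma}

\begin{proof}
Let $G$ be non-bipartite with no trap. We show that it is separable.

Take a shortest odd cycle $x_0,\dots,x_{p-1}$, with indices modulo $p$. A chord would create a shorter odd cycle, so $x_k\sim x_\ell$ only if $k-\ell\equiv\pm1$. For odd $p\ge5$, none of $0,2,3,5$ is congruent to $\pm1$ modulo $p$, and $(x_0,x_1,\dots,x_5)$ would be a trap. Hence $G$ contains a triangle.

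(a) \emph{No node has exactly one neighbor in a triangle.} If $u$ were the only neighbor of $v$ in a triangle $\{u,a,b\}$, then $(v,u,a,b,u,v)$ would be a trap.

(b) \emph{Every node has at least two neighbors in every triangle $T$.} This holds for the nodes of $T$. Suppose that $i$ has two neighbors $x,y\in T$, and let $j\sim i$. By (a) for the triangle $\{i,x,y\}$, the node $j$ is adjacent to $x$ or $y$. By (a) for $T$, it then has two neighbors in $T$. The claim follows by connectedness.

(c) \emph{Non-adjacency is an equivalence relation.} Only transitivity needs proof. Let $i\sim j$. Each of $i$ and $j$ is adjacent to at least two of the three nodes of a fixed triangle, so they have a common neighbor $x$. By (b) for the triangle $\{i,j,x\}$, every node is adjacent to $i$ or $j$. Thus $i\not\sim k$ and $k\not\sim j$ cannot both hold.

The equivalence classes are the parts required for $G$ to be separable.
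\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

If $G$ is bipartite, then $\Nc(G)=\emptyset$ and $G$ is not matching-stable. If $G$ is neither bipartite nor separable, it has a trap by Lemma \ref{lem:trap}. Proposition \ref{prop:drift} then gives a priority policy and rates in $\Nc(G)$ under which $\|Q(t)\|$ grows linearly. Therefore only separable graphs of order at least $3$ can be matching-stable.

The converse is from \cite[Theorem 2]{MM}, and we recall the argument. Let $G$ be separable of order at least $3$. Then $\Nc(G)\ne\emptyset$ by Lemma \ref{lem:ncond}. Fix $\lambda\in\Nc(G)$ and an admissible policy. A nonzero state is supported in a single part $\I$. Arrivals in $\I$ are stored and all others are matched, so the mean increment of $\|U\|$ is $(\bar\lambda_{\I}-\bar\lambda_{\E(\I)})/\bar\lambda<0$. Thus $\|U\|$ is nonnegative, has bounded increments, and has drift bounded above by a negative constant outside the state $0$. By Foster's criterion \cite[\S5.1]{Bre}, these properties make the irreducible chain $U$ positive recurrent. \qed

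\section{Uniform Matching Policy}\label{sec:uniform}

The \emph{uniform} policy draws the class of the match uniformly among the neighboring classes with a nonempty queue. Proposition 7 of \cite{MP} shows that it is not maximal on non-bipartite, non-separable graphs outside $\mathcal G_7$. Changing one constant in Section \ref{sec:drift} proves this without the restriction.

\begin{proposition}
Let $G$ be neither bipartite nor separable. Suppose that an admissible policy chooses each available class with probability at least $\theta$, for some constant $\theta\in(0,1]$. Then the policy is not maximal. This applies to the uniform policy, with $\theta=1/|\V|$.
\end{proposition}

\begin{proof}
Take a trap, and replace the number $3$ by $\kappa=1+2/\theta$ in \eqref{eq:rates} and \eqref{eq:H}. Lemma \ref{lem:ncond} still gives $\lambda\in\Nc(G)$. Let $\Delta_i$ now be the mean change in $H$ at a class-$i$ arrival. As before, $|\Delta_i|\le\kappa$ and $\Delta_v=\kappa$. If $z_a=0$, then $\Delta_b\ge1$ and $\Delta_u\ge-\kappa$. If $z_a>0$, then $\Delta_b\ge-1$ and
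\[
\Delta_u\ge-\theta-(1-\theta)\kappa=2-\kappa .
\]
So \eqref{eq:key} and its mirror image hold, and the drift of $H$ is again at least $1$ in every state. The last paragraph of the proof of Proposition \ref{prop:drift} gives $\liminf_{t}\|Q(t)\|/t\ge1/\kappa$ almost surely.
\end{proof}

\section{Summary and Future Research}\label{sec:summary}

The matching-stable graphs are exactly the separable graphs of order at least $3$. On every other connected non-bipartite graph, a linear function with coefficients $3$, $1$ and $-3$ certifies that some priority policy is not maximal.

\paragraph{Maximal priority policies.}
Condition \eqref{eq:policy} involves the preferences of at most two nodes, and a maximal priority policy must violate it on every trap. It would be interesting to know what further conditions characterize the maximal priority policies on a given graph.

\end{document}
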